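\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\spann}{span}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\R}{\mathfrak R}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}\sloppy

\title[Uniqueness of additive actions via polar divisors]
{Uniqueness of additive actions on complete toric varieties via polar divisors}
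\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An effective action of the vector group $\mathbb G_a^n$ on an algebraic variety is called additive if it has an open orbit.
Dzhunusov determined the complete toric varieties that carry exactly one such action up to isomorphism.
We give a short proof of his criterion by looking at the poles of coordinate functions.
The proof uses neither Cox rings nor the structure of the automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero and write $\Ga^n$ for the vector group $(\K^n,+)$.
A regular action of $\Ga^n$ on an irreducible $n$-dimensional variety $X$ is \emph{additive} if it is effective and one of its orbits is open.
Two additive actions on $X$ are \emph{isomorphic} if an automorphism of $X$, together with an element of $\Aut(\Ga^n)=\GL_n(\K)$, carries one to the other.

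Hassett and Tschinkel~\cite{HT} showed that one variety may carry many additive actions: those on $\PP^n$ are classified by local commutative algebras of dimension $n+1$.
On the other hand, there is at most one additive action on a smooth quadric~\cite{Sh}, and on a flag variety of Picard number one other than a projective space~\cite{FH,Dev}.

The toric case was proposed for study in~\cite[Section~6]{AS}.
Arzhantsev and Romaskevich~\cite{AR} proved that a complete toric variety with an additive action also has a \emph{normalized} one, that is, one whose image in $\Aut(X)$ is normalized by the acting torus, and that the normalized action is unique up to isomorphism.
The primitive ray generators $p_1,\ldots,p_m$ of the fan of such a variety can be numbered so that $p_1,\ldots,p_n$ is a lattice basis in which the other generators have non-positive coordinates.
Let $p_1^*,\ldots,p_n^*$ be the dual basis, and let $\R_i$ be the set of Demazure roots attached to $p_i$.
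Dzhunusov classified additive actions on complete toric surfaces in~\cite{Dz1} and then found the following criterion in every dimension~\cite{Dz2}.

\begin{thm*}[Dzhunusov]
Suppose that a complete toric variety $X$ has an additive action.
Then all additive actions on $X$ are isomorphic to the normalized one if and only if $\R_i=\{-p_i^*\}$ for $i=1,\ldots,n$.
\end{thm*}

The aim of this paper is a simpler proof of this result, in the full form with four equivalent conditions that it has in~\cite{Dz2}; see Theorem~\ref{main}.

The main difficulty is to show that two given actions are not isomorphic.
In~\cite{Dz2} the actions are lifted to the Cox ring, a union of determinantal varieties is attached to each of them, and the two unions are compared degree by degree.
We know of no other proof: the survey~\cite{AZ} outlines the same one, and~\cite{APS} quotes the result.
We replace this comparison by one inequality between integers.
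An additive action is the group of translations in some coordinates on its open orbit, and we count the poles of these coordinates on~$X$.

The projective plane shows the whole idea.
Let $t_1,t_2$ be the usual coordinates on $\A^2\subset\PP^2$.
Translations in the coordinates $(t_1,t_2)$ extend to $\PP^2$, and so do translations in the coordinates $(t_1+t_2^2,\,t_2)$.
The first pair of functions has $1+1$ poles, counted with multiplicity.
The second pair has $2+1$, and no affine substitution lowers this number.
Hence the two actions are not isomorphic.

Polar divisors also give a direct proof of the uniqueness part, which in~\cite{Dz2} is derived from the Demazure--Cox description of $\Aut(X)$ and the conjugacy of maximal unipotent subgroups.
Beyond textbook material, we quote only two facts, both of which are also used in~\cite{Dz2}.
They are the existence of root subgroups (Proposition~\ref{root}) and the numbering of the rays that is needed to state the theorem (Proposition~\ref{fan}).

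Several ingredients are due to others.
The non-normalized action below is the one constructed in~\cite{Dz2}, written in an affine chart and rescaled.
The combinatorics of roots, which we reprove, is from~\cite{Dz1,Dz2} and~\cite[Section~2]{APS}.
The device of moving a divisor off the open orbit, so that its sections form a translation invariant space of polynomials, goes back to~\cite[Section~2]{HT}.

Section~\ref{prelim} fixes notation for divisors and roots.
In Section~\ref{additive} we introduce coordinates on a toric variety with an additive action and compute their poles.
The theorem is proved in Section~\ref{results}, and Section~\ref{examples} contains a corollary and two examples.

\section{Toric varieties, polar divisors and Demazure roots}\label{prelim}

Let $X$ be a normal variety.
For a Weil divisor $D$ on $X$, let $|D|$ be the sum of its coefficients, and put
\[
L(D)=\{f\in\K(X)^\times:\divisor(f)+D\geq 0\}\cup\{0\}.
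\]
We write $P(f)\geq 0$ for the divisor of poles of $f\in\K(X)^\times$.
An automorphism $\varphi$ of $X$ permutes the prime divisors, so it preserves the number of poles:
\begin{equation}\label{invariant}
|P(\varphi^*f)|=|P(f)|.
\end{equation}

Now let $X$ be a complete toric variety of dimension $n$ with acting torus $T$ and fan $\Sigma$; our reference is~\cite{CLS}.
As usual, $N$ and $M$ are the lattices of one-parameter subgroups and of characters of $T$, and $\chi^w$ is the character given by $w\in M$.
The rays of $\Sigma$ are $\rho_1,\ldots,\rho_m$, their primitive vectors are $p_1,\ldots,p_m$, and the corresponding components of $X\setminus T$ are $D_1,\ldots,D_m$.
For every nonzero Laurent polynomial we have
\begin{equation}\label{order}
\ord_{D_j}\Bigl(\sum_w c_w\chi^w\Bigr)=\min\{\langle p_j,w\rangle: c_w\neq 0\}.
\end{equation}
Indeed, the chart of $\rho_j$ is $\Spec\K[y_1,y_2^{\pm1},\ldots,y_n^{\pm1}]$ for a suitable basis of characters $y_1,\ldots,y_n$.
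In this chart $D_j$ is given by $y_1=0$, and $\langle p_j,w\rangle$ is the exponent of $y_1$ in the monomial $\chi^w$.

\begin{defn}
The \emph{Demazure roots} of $\Sigma$ are the elements of $\R=\R_1\cup\ldots\cup\R_m$, where
\[
\R_i=\{e\in M:\langle p_i,e\rangle=-1,\ \langle p_j,e\rangle\geq 0\text{ for all }j\neq i\}.
\]
A root $e$ is \emph{semisimple} if $-e$ is a root too, and \emph{unipotent} otherwise.
\end{defn}

The next fact is due to Demazure~\cite{De} for smooth $X$; see~\cite[Theorem~2(i)]{LL} for a short verification on an arbitrary complete toric variety.

\begin{proposition}\label{root}
For $e\in\R_i$, the formula $\chi^w\mapsto\chi^w(1+c\chi^e)^{\langle p_i,w\rangle}$, $c\in\K$, defines a regular $\Ga$-action on $X$.
\end{proposition}

\section{Coordinates on a variety admitting an additive action}\label{additive}

Consider an additive action with open orbit $O$.
Since $\Ga^n$ is commutative and acts effectively, it acts freely on $O$.
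Thus $O$ is an affine space over $\K^n$, and regular functions on $O$ are polynomials with a well-defined degree.

\begin{defn}
\emph{Affine coordinates} of an additive action are $n$ algebraically independent polynomials of degree one on its open orbit.
\end{defn}

In affine coordinates the group acts by translations, and any two systems of such coordinates differ by an invertible affine substitution.
An automorphism of $X$ gives an isomorphism between two additive actions exactly when it pulls affine coordinates of one back to affine coordinates of the other.

\begin{proposition}[{\cite{AR}; see \cite[Proposition~1]{Dz1}}]\label{fan}
If a complete toric variety has an additive action, then its rays can be numbered so that $p_1,\ldots,p_n$ is a basis of $N$ and
\[
p_j=-\sum_{i=1}^n\alpha_{ji}p_i,\qquad \alpha_{ji}\in\Z_{\geq0},\quad n<j\leq m.
\]
\end{proposition}

From now on we fix such a variety $X$ and such a numbering.
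Let $p_1^*,\ldots,p_n^*$ be the dual basis of $M$, and put $t_i=\chi^{p_i^*}$.

The vector $p_1+\ldots+p_n$ lies in some cone $\sigma\in\Sigma$.
This cone contains each $p_i$ with $i\leq n$, because no other generator has positive $i$-th coordinate.
Being strongly convex, it then contains no $p_j$ with $j>n$.
So $\sigma$ gives an open chart
\[
\A^n=\Spec\K[t_1,\ldots,t_n]=X\setminus(D_{n+1}\cup\ldots\cup D_m).
\]
By~\eqref{order}, the polar divisor of $t_i$ is
\[
P_i=\sum_{j>n}\alpha_{ji}D_j.
\]
It is nonzero, since $X$ is complete and $t_i$ is not constant.
More generally, \eqref{order} shows that for every nonzero polynomial
\begin{equation}\label{poles}
P\Bigl(\sum_a c_a\,t_1^{a_1}\cdots t_n^{a_n}\Bigr)=\max\{a_1P_1+\ldots+a_nP_n: c_a\neq0\},
\end{equation}
where the maximum is taken coefficient by coefficient.
Following~\cite{Dz2}, we define a preorder on $\{\rho_1,\ldots,\rho_n\}$ by writing $\rho_l\leq\rho_i$ when $\alpha_{jl}\leq\alpha_{ji}$ for all $j>n$, that is, when $P_l\leq P_i$.
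It is \emph{trivial} if this happens only for $l=i$.

\begin{lemma}[{cf.~\cite{Dz1}, \cite[Section~2]{APS}}]\label{roots}
\leavevmode
\begin{enumerate}
\item[(a)] For $i\leq n$, the set $\R_i$ consists of the vectors $-p_i^*+\sum_{l\neq i}a_lp_l^*$ with $a_l\in\Z_{\geq0}$ and $\sum_{l\neq i}a_lP_l\leq P_i$.
The $\Ga$-action of such a root sends $t_i$ to $t_i+c\prod_{l\neq i}t_l^{a_l}$ and fixes the other coordinates.
\item[(b)] For $j>n$, we have $\R_j\subseteq\{p_1^*,\ldots,p_n^*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\sum a_lp_l^*$.
Then $\langle p_l,e\rangle=a_l$ for $l\leq n$, while for $j>n$ the number $-\langle p_j,e\rangle$ is the coefficient of $D_j$ in $\sum a_lP_l$.
So (a) restates the definition of $\R_i$ and Proposition~\ref{root}.
If $e\in\R_j$ with $j>n$, then all $a_l\geq0$ and $\sum a_lP_l=D_j$.
As the $P_l$ are effective and nonzero, $\sum a_l=1$.
\end{proof}

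In particular, $-p_i^*\in\R_i$ for all $i\leq n$, so the translations in the coordinates $t_1,\ldots,t_n$ extend to $X$.
This is the normalized additive action.

\section{Main results}\label{results}

We keep the notation of Section~\ref{additive}.
Choose $u\in N$ such that no semisimple root vanishes on $u$ and the semisimple roots positive on $u$ lie in $\R_1\cup\ldots\cup\R_n$.
By Lemma~\ref{roots}(b), a general vector with negative coordinates will do.
Let $\R^+$ consist of the semisimple roots positive on $u$ and of all unipotent roots.

\begin{theorem}[\cite{Dz2}]\label{main}
For a complete toric variety $X$ with an additive action, each of the following conditions implies the others:
\begin{enumerate}
\item $\R_i=\{-p_i^*\}$ for $i=1,\ldots,n$;
\item $\R^+=\{-p_1^*,\ldots,-p_n^*\}$;
\item the preorder on $\{\rho_1,\ldots,\rho_n\}$ is trivial;
\item every additive action on $X$ is isomorphic to the normalized one.
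\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$.
The roots in Lemma~\ref{roots}(b) are semisimple, so $\R^+\subseteq\R_1\cup\ldots\cup\R_n$.
Moreover, $\R^+$ contains $e$ or $-e$ for each root $e$.
Hence (1) implies (2).
If (2) holds, then every root has the form $\pm p_l^*$, and (1) follows.

\smallskip

$(1)\Leftrightarrow(3)$.
By Lemma~\ref{roots}(a), the set $\R_i$ has an element other than $-p_i^*$ exactly when $P_l\leq P_i$ for some $l\neq i$.

\smallskip

$(3)\Rightarrow(4)$.
Take an additive action with open orbit $O$, and fix $i\leq n$.
The elements of $L(P_i)$ are regular on the chart $\A^n$, so formula~\eqref{poles} and the triviality of the preorder give $L(P_i)=\spann\{1,t_i\}$.
All divisors on the affine space $O$ are principal, so there is $h\in\K(X)^\times$ such that $E=P_i-\divisor(h)$ is supported on $X\setminus O$.
The connected group $\Ga^n$ preserves each component of $X\setminus O$, and hence preserves $E$.
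Therefore
\[
L(E)=\spann\{h,ht_i\}
\]
is a translation invariant space of polynomials on $O$.
Together with a polynomial $f$ of degree $d>0$ it contains one of degree $d-1$, namely a suitable difference $f(x+c)-f(x)$.
As its dimension is two, $L(E)=\spann\{1,s_i\}$ with $s_i$ of degree one on $O$.
Comparing the two bases, we get $s_i=\gamma_i(t_i)$ for a fractional linear map $\gamma_i\in\PGL_2(\K)$.
Thus $s_1,\ldots,s_n$ generate the field $\K(X)$, and so they are affine coordinates of our action.

Let $\Gamma_i$ be the group of all $\gamma\in\PGL_2(\K)$ for which the substitution $t_i\mapsto\gamma(t_i)$, with the other $t_l$ fixed, is an automorphism of $X$.
We claim that $\gamma_i\in\Gamma_i$.
Thanks to the torus and the root $-p_i^*$, the group $\Gamma_i$ contains the stabilizer $B=\{z\mapsto az+b\}$ of $\infty\in\PP^1$.
So we may assume that $\gamma_i\notin B$.
The translation $s_i\mapsto s_i+1$ of our action gives an element of $\Gamma_i$ whose only fixed point is $\gamma_i^{-1}(\infty)\neq\infty$.
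Then $\Gamma_i$ contains $B$ and is transitive on $\PP^1$, so $\Gamma_i=\PGL_2(\K)$, and the claim follows.

Composing the automorphisms given by $\gamma_1,\ldots,\gamma_n$, we obtain $\varphi\in\Aut(X)$ with $\varphi^*t_i=s_i$ for all $i$.
It carries our action to the normalized one.

\smallskip

$(4)\Rightarrow(3)$.
Suppose that the preorder is not trivial, say $P_2\leq P_1$.
Since $P_2\neq0$, there is a least positive integer $k$ with $kP_2\not\leq P_1$, and $k\geq2$.
Consider the following coordinates on the chart $\A^n$:
\[
s_1=t_1+t_2^k,\qquad s_i=t_i\quad(i\geq2).
\]
The translation by $c\in\K^n$ in these coordinates is
\[
t_1\mapsto t_1+c_1+t_2^k-(t_2+c_2)^k,\qquad t_i\mapsto t_i+c_i\quad(i\geq2).
\]
It is a composition of maps $t_1\mapsto t_1+\lambda_r(c)\,t_2^r$, where $0\leq r<k$ and the $\lambda_r$ are polynomials, followed by the maps $t_i\mapsto t_i+c_i$ with $i\geq 2$.
Since $rP_2\leq P_1$ for $r<k$, all these maps belong to the $\Ga$-actions of Lemma~\ref{roots}(a).
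We obtain an additive action on $X$ with affine coordinates $s_1,\ldots,s_n$.

Assume that $\varphi\in\Aut(X)$ carries this action to the normalized one.
Then
\[
\varphi^*t_i=b_i+\sum_{l=1}^n b_{il}s_l,\qquad b_i,\,b_{il}\in\K,\quad\det(b_{il})\neq0.
\]
A nonzero term of the determinant gives a permutation $\pi$ with $b_{i\pi(i)}\neq0$ for all $i$.
No two of the polynomials $1,s_1,\ldots,s_n$ share a monomial in $t_1,\ldots,t_n$, because $k\geq2$.
So every monomial of $s_{\pi(i)}$ occurs in $\varphi^*t_i$, and $P(\varphi^*t_i)\geq P(s_{\pi(i)})$ by formula~\eqref{poles}.
The same formula shows that $P(s_1)=\max\{P_1,kP_2\}$ is strictly larger than $P_1$.
Now formula~\eqref{invariant} yields
\[
\sum_{i=1}^n|P_i|=\sum_{i=1}^n|P(\varphi^*t_i)|\geq\sum_{i=1}^n|P(s_i)|>\sum_{i=1}^n|P_i|.
\]
This contradiction shows that the two actions are not isomorphic.
\end{proof}

\section{Corollaries and examples}\label{examples}

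The group-theoretic form of the criterion follows once the structure of $\Aut(X)$ is brought in.
This group is linear algebraic, and its maximal unipotent subgroups have dimension equal to the number of elements of $\R^+$; see~\cite{De,Cox} and~\cite[Section~1]{APS}.

\begin{corollary}[{\cite[Corollary~4]{Dz2}}]
An additive action on a complete toric variety $X$ is unique up to isomorphism if and only if the maximal unipotent subgroups of $\Aut(X)$ have dimension $\dim X$.
\end{corollary}

\begin{proof}
The set $\R^+$ contains one of $\pm p_i^*$ and lies in $\R_1\cup\ldots\cup\R_n$, so it contains $-p_i^*$ for each $i\leq n$.
Hence it has exactly $n$ elements if and only if condition~(2) of Theorem~\ref{main} holds.
\end{proof}

We close with two families in which the count of poles is explicit.

\begin{example}
The Hirzebruch surface $\mathbb F_d$ has $p_3=-p_1$ and $p_4=-dp_1-p_2$, so $P_1=D_3+dD_4$ and $P_2=D_4$.
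For $d=0$ these divisors are incomparable, and the additive action on $\PP^1\times\PP^1$ is unique.
For $d\geq1$ we have $k=d+1$.
The coordinates $(t_1,t_2)$ of the normalized action have $d+2$ poles in total, whereas every system of affine coordinates of the action given by $(t_1+t_2^{d+1},\,t_2)$ has at least $d+3$.
\end{example}

\begin{example}
Let $X=\PP(1,q_1,\ldots,q_n)$, where $n\geq2$, $\gcd(q_1,\ldots,q_n)=1$ and $q_1\geq q_2$.
Here $P_i=q_iD_{n+1}$, so the number of poles of a polynomial is its weighted degree, and $k=\lfloor q_1/q_2\rfloor+1$.
The least total number of poles of a system of affine coordinates is $q_1+\ldots+q_n$ for the normalized action.
For the action given by $(t_1+t_2^k,\,t_2,\ldots,t_n)$ it is larger by $kq_2-q_1$.
\end{example}

\end{document}
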